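\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\inp}[2]{\langle#1,#2\rangle}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\te}{\tilde\eta}

\begin{document}

\title{Limit laws for sample local depth in the whole range of consistent localization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
When its localizing parameter $\tau_n$ tends to zero, a rescaled root of the sample local depth estimates the density on $\R^p$. For lens depth, Francisci, Agostinelli, Nieto-Reyes and Vidyashankar proved pointwise asymptotic normality under $n\tau_n^{3p}\to\infty$ and left a uniform version open. We obtain pointwise and uniform limit laws for all sequences $\tau_n$ for which the estimator is consistent. First, asymptotic normality holds if and only if $n\tau_n^p\to\infty$, and the proposed uniform Gaussian limit does not exist. Second, uniform consistency holds if and only if $n\tau_n^p/\log n\to\infty$. Third, and this is the main result, in all of the latter range the maximal deviation has a Gumbel limit with explicit constants, provided that deviations are measured by an entropy function attached to the depth. Fourth, the usual standardizations have this limit exactly when $n\tau_n^p/\log^3 n\to\infty$, apart from one exceptional power transformation. Finally, we construct asymptotically exact confidence bands. The results cover lens, spherical, $\beta$-skeleton and simplicial depth, as well as radial kernel density estimators, in every dimension.
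\end{abstract}

\section{Introduction}

Local depth was introduced by Agostinelli and Romanazzi \cite{AR} to detect several centers in one distribution. Francisci, Agostinelli, Nieto-Reyes and Vidyashankar \cite{F20} showed that, under extreme localization, it recovers a power of the density, and built a clustering method on this fact. Modes and level sets depend on the whole estimated surface, so inference about them calls for a limit law that is uniform in space. The purpose of this paper is to find that law.

Let $X_1,X_2,\dots$ be i.i.d.\ with density $f$ on $\R^p$, and let $S=\{f>0\}$. Given a symmetric probability density $G$ on $(\R^p)^k$, the sample local depth is
\[
LGD_n(x,\tau)=\binom nk^{-1}\sum_{1\le i_1<\dots<i_k\le n}G\Big(\frac{X_{i_1}-x}{\tau},\dots,\frac{X_{i_k}-x}{\tau}\Big),
\]
and $LGD(x,\tau)$ is its expectation. For the depths of \cite{F20}, $G$ is the normalized indicator of a set $Z$. Lens depth, for instance, has $k=2$ and $Z=\{\max_i\norm{y_i}\le\norm{y_1-y_2}\le1\}$, while simplicial depth has $k=p+1$. The $\tau$-approximation and its sample version are
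\[
f_\tau(x)=\tau^{-p}LGD(x,\tau)^{1/k},\qquad f_{\tau,n}(x)=\tau^{-p}LGD_n(x,\tau)^{1/k}.
\]
For $k=1$, $f_{\tau,n}$ is a kernel density estimator.

The main result of \cite{F20} on these estimators (Theorem 2.5 there, and Appendix D for simplicial depth) states that, for continuous $f$, $x\in S$ and $\tau_n\to0$,
\begin{equation}\label{old}
\sqrt{n\tau_n^p}\,\big(f_{\tau_n,n}(x)-f_{\tau_n}(x)\big)\xrightarrow{d}N(0,\sigma^2f(x))\qquad\text{if } n\tau_n^{(2k-1)p}\to\infty,
\end{equation}
where $\sigma^2$ depends only on $G$. An extension to $\ell^\infty(S)$, with limiting covariance $\sigma^2\sqrt{f(x)f(y)}$, is formulated there and left open. The journal version \cite{F23} treats general kernels and adds a Bernstein-type inequality and the consistency of the clustering method. We know of no uniform limit law for local depth with $\tau_n\to0$.

We show that the right condition in \eqref{old} is $n\tau_n^p\to\infty$, and that the extension to $\ell^\infty(S)$ is false. This part uses only standard tools. Our main result, Theorem \ref{main}, is the statement that takes the place of that extension. There is a function $I$, depending only on $G$, such that on compact sets $K$
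\[
\sup_{x\in K}\ n\tau_n^p f_{\tau_n}(x)\,I\Big(\frac{f_{\tau_n,n}(x)}{f_{\tau_n}(x)}\Big)-b_n
\]
converges to the Gumbel law, for explicit $b_n$, as soon as $n\tau_n^p/\log n\to\infty$. Without this condition the estimator is not uniformly consistent.

For kernel estimators, Gumbel limits go back to Bickel and Rosenblatt \cite{BR}. The usual route to the distribution of the supremum is Gaussian approximation \cite{Rio,CCK,CY}, which asks for more than $n\tau_n^p/\log n\to\infty$, although this condition is the classical one for uniform rates \cite{GG}. Corollary \ref{powers} shows that the loss is real: the Bickel--Rosenblatt limit fails unless $n\tau_n^p/\log^3n\to\infty$. As far as we know, Theorem \ref{main} is therefore new even for $k=1$. Related corrections occur for maxima of independent Poisson variables with growing mean \cite{ACH}.

Our proof uses an exponential change of measure and the double sum method of Pickands \cite{Pi}. In this respect the closest works are those of Rabinowitz and Siegmund \cite{RS} on smoothed Poisson fields and of Chan \cite{Chan} on moving sums; see also \cite{CL,NSY}. The fields in \cite{RS,Chan} are linear in the point process. Here the field is a U-process with discontinuous paths, and two further ingredients are needed. The change of measure solves a nonlinear integral equation (Proposition \ref{rate}). In addition, the degenerate terms must be bounded on the rare event that the linear term lies in a given short interval. Lemma \ref{color} does this by the random partition argument of decoupling theory \cite{dlPG}, with one more class than the order of the kernel.

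The paper is arranged as follows. Subsection \ref{sec:analytic} constructs $I$, Subsection \ref{sec:sample} states the limit theorems, and Subsection \ref{sec:instances} deals with particular depths. Section \ref{sec:bands} is about power transformations and confidence bands, and Section \ref{sec:concl} lists what remains open. Appendix \ref{sec:proofs} contains the proofs and Appendix \ref{sec:nec} a counterexample. We write $\lambda$ for Lebesgue measure, $\overline B_r(x)$ for closed balls, and $c,C$ for positive constants that may change from line to line. A subscript $t\in\R^p$ denotes translation: $h_t=h(\cdot-t)$ and $G_t=G(\cdot-t,\dots,\cdot-t)$.

\section{Local depth and extreme localization}

Throughout, $\tau_n\to0$ and $G$ satisfies the following conditions.
\begin{itemize}
\item[(G1)] $G$ is a bounded Borel probability density, symmetric in its $k$ arguments, which vanishes outside $B^k$, where $B=\overline B_R(0)$ and $R\ge1$.
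\item[(G2)] $G(Oy_1,\dots,Oy_k)=G(y_1,\dots,y_k)$ for orthogonal $O$. For unit vectors $e$ and $r,r'>0$,
\[
\int\abs{G(re,y_2,\dots,y_k)-G(r'e,y_2,\dots,y_k)}\,dy_2\cdots dy_k\le C\abs{r-r'}.
\]
\item[(G3)] There are $A,v$ such that, for every probability measure $\mu$ and $0<\epsilon\le1$, the class $\{G_t:\norm t\le3R\}$ is covered by at most $(A/\epsilon)^v$ balls of radius $\epsilon$ in $L^2(\mu)$.
\end{itemize}

\subsection{Analytic properties}\label{sec:analytic}

For $g$ integrable on $B$, put
\[
\Phi(g)=\int G\,g^{\otimes k},\qquad \cJ[g](y)=\int G(y,y_2,\dots,y_k)\,g(y_2)\cdots g(y_k)\,dy_2\cdots dy_k,
\]
and define $\Phi_t,\cJ_t$ in the same way from $G_t$. Thus $f_\tau(x)=\Phi(f(x+\tau\,\cdot))^{1/k}$.

Let $\mathcal L$ be the Banach algebra of bounded radial Lipschitz functions on $\R^p$, normed by the supremum plus the Lipschitz constant. By (G2), $\cJ[1]$ agrees off the origin with a function $J\in\mathcal L$. Our limits involve the positive constants
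\[
\sigma^2=\int J^2,\qquad \kappa=\frac1{p\sigma^2}\int\norm{\nabla J}^2 .
\]
In the notation of \cite{F20}, $\sigma^2=\Lambda_1^{*2}/\Lambda_1^2$. We also need $m_3=\int J^3$, $m_{11}=\int G(y_1,\dots,y_k)J(y_1)J(y_2)$ (set to $0$ if $k=1$), and
\[
\alpha_*=1-\frac{m_3+3(k-1)(m_{11}-\sigma^4)}{3\sigma^4}.
\]

\begin{definition}[Rate function]
For Borel $g\ge0$ let $H(g)=\int_B(g\log g-g+1)$. For $r\ge0$,
\[
I(r)=\inf\{H(g):\ g\ge0,\ \Phi(g)=r^k\}.
\]
\end{definition}

So $I(r)$ is the least entropy cost of deforming a unit intensity so that the $\tau$-approximation is multiplied by $r$. Only values of $r$ near $1$ will matter, and there the minimizer solves a fixed point equation.

\begin{proposition}\label{rate}
There is an analytic map $\theta\mapsto h^{(\theta)}$ from a neighborhood of $0$ in $\R$ to $\mathcal L$ such that, with $g^{(\theta)}=\exp h^{(\theta)}$, the following hold.

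(i) $h^{(\theta)}=\theta\cJ[g^{(\theta)}]$ off the origin. Both $h^{(\theta)}$ and $g^{(\theta)}-1$ vanish outside $B$ and equal $\theta J+O(\theta^2)$ in $\mathcal L$.

(ii) The function $r(\theta)=\Phi(g^{(\theta)})^{1/k}=1+\sigma^2\theta+O(\theta^2)$ is increasing, and $I(r(\theta))=H(g^{(\theta)})$.

(iii) $I$ is analytic and strictly convex on an interval $\cU=[1-s_0,1+s_0]$, and
\[
I(1+s)=\frac{s^2}{2\sigma^2}\big(1+(\alpha_*-1)s+O(s^2)\big).
\]
\end{proposition}

\subsection{Sample local depth}\label{sec:sample}

We first determine the exact range of \eqref{old}. No continuity is assumed.

\begin{theorem}\label{point}
Let $x_1,\dots,x_m\in S$ be distinct Lebesgue points of $f$.

(i) If $n\tau_n^p\to\infty$, the variables $\sqrt{n\tau_n^p}\,(f_{\tau_n,n}(x_i)-f_{\tau_n}(x_i))$ converge jointly to independent $N(0,\sigma^2f(x_i))$ variables.

(ii) Otherwise $\limsup_n\PP(f_{\tau_n,n}(x_1)=0)>0$. In particular, no affine normalization of $f_{\tau_n,n}(x_1)$ has a nondegenerate normal limit.
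\end{theorem}

\begin{remark}\label{bias}
Independence in (i) rules out the covariance $\sigma^2\sqrt{f(x)f(y)}$. In fact there is no limit in $\ell^\infty(S)$ at all: infinitely many Lebesgue points satisfy $f\ge c$, so the supremum of the process tends to infinity in probability.

If $f$ has a Lipschitz gradient near $x\in S$, then Taylor's formula and $\int yJ(y)\,dy=0$ give $f_\tau-f=O(\tau^2)$ uniformly near $x$. Hence, contrary to the remark after Theorem 2.5 of \cite{F20}, one may center at $f(x)$ when $n\tau_n^p\to\infty$ and $n\tau_n^{p+4}\to0$.
\end{remark}

The next result identifies the sequences for which uniform inference is possible.

\begin{proposition}\label{consist}
Let $K$ be compact with nonempty interior, and let $f$ be continuous and positive on a neighborhood of $K$. Then $\sup_K\abs{f_{\tau_n,n}-f}\to0$ in probability if and only if $n\tau_n^p/\log n\to\infty$. In that case $\sup_K\abs{f_{\tau_n,n}-f_{\tau_n}}=O\big(\sqrt{\log n/(n\tau_n^p)}\big)$ a.s.
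\end{proposition}

To state the main result, define
\[
T_n(x)=n\tau_n^p\,f_{\tau_n}(x)\,I\Big(\frac{f_{\tau_n,n}(x)}{f_{\tau_n}(x)}\Big)
\]
and, for a compact set $K$,
\begin{equation}\label{bn}
L_n=\log\frac{\lambda(K)}{\tau_n^p},\qquad b_n=L_n+\frac{p-1}2\log(2L_n)+\log\frac{2\kappa^{p/2}}{(2\pi)^{(p+1)/2}} .
\end{equation}

\begin{theorem}\label{main}
Let $K$ be compact with $\lambda(K)>0$ and $\lambda(\partial K)=0$. Suppose that, on a neighborhood of $K$, $f$ is positive and its modulus of continuity is $o(1/\log(1/\delta))$ as $\delta\to0$. If $n\tau_n^p/\log n\to\infty$, then for all $y\in\R$
\begin{equation}\label{gumbel}
\PP\Big(\sup_{x\in K}T_n(x)\le b_n+y\Big)\longrightarrow\exp(-e^{-y}).
\end{equation}
\end{theorem}

H\"older continuity of any order suffices. Continuity alone does not, as Appendix \ref{sec:nec} shows. None of $I$, $b_n$ and the limit depends on $f$.

Theorem \ref{main} is a special case of the following result, which lets the domain grow to $S$ and records where, and with which sign, the large deviations occur. Let $T_n^\pm(x)=T_n(x)$ if $\pm(f_{\tau_n,n}(x)-f_{\tau_n}(x))>0$, and $T_n^\pm(x)=0$ otherwise.

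\begin{theorem}\label{general}
Let $K_n\subset S$ be compact, and define $L_n,b_n$ by \eqref{bn} with $K=K_n$. Assume that
\begin{itemize}
\item[(A1)] $L_n\to\infty$ and $\lambda\{x:\operatorname{dist}(x,\partial K_n)\le\tau_n\}=o(\lambda(K_n))$;
\item[(A2)] $n\tau_n^p\inf_{K_n}f/L_n\to\infty$ and $L_n\tau_n^p\sup_{K_n}f\to0$;
\item[(A3)] $L_n\sup\{\abs{f(x')/f(x)-1}:x\in K_n,\ \norm{x'-x}\le5R\tau_n\}\to0$.
\end{itemize}
Let $y_\pm:\R^p\to\R$ be bounded and uniformly continuous, and put $\gamma_n^\pm=\frac1{2\lambda(K_n)}\int_{K_n}e^{-y_\pm}$. Then
\[
\PP\big(T_n^+\le b_n+y_+\text{ and }T_n^-\le b_n+y_-\text{ on }K_n\big)=\exp(-\gamma_n^+-\gamma_n^-)+o(1).
\]
The same holds if one of the two constraints is dropped together with its term $\gamma_n^\pm$.
\end{theorem}

\begin{remark}
Let $f$ be a finite mixture of nondegenerate normal densities and let $\tau_n(\log n)^{3/2}\to0$. Then Theorem \ref{general} applies to all centered balls $K_n$ of radius at least $1$ with $n\tau_n^p\inf_{K_n}f/\log n\to\infty$. Indeed, such balls have radius $O(\sqrt{\log n})$, eventually $L_n\le\log n$, and $\norm{\nabla\log f(x)}\le C(1+\norm x)$.
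\end{remark}

\subsection{Instances of local depth}\label{sec:instances}

For $\beta\ge1$, the local $\beta$-skeleton depth has $k=2$ and
\[
Z=\Big\{(y_1,y_2):\max_{i\ne j}\norm{y_i+(2/\beta-1)y_j}\le\norm{y_1-y_2}\le1\Big\}.
\]
The values $\beta=1$ and $\beta=2$ give spherical and lens depth. For local simplicial depth, $Z$ consists of the $(p+1)$-tuples of diameter at most $1$ whose convex hull contains the origin.

\begin{proposition}\label{inst}
Conditions (G1)--(G3) hold for all these depths in every dimension. They also hold for $k=1$ and any compactly supported radial Lipschitz probability density $G$.
\end{proposition}

For $p=1$ the depths coincide, with $Z=\{y_1y_2\le0,\ \abs{y_1-y_2}\le1\}$ and $J(y)=(1-\abs y)_+$. Then $\sigma^2=2/3$, $\kappa=3$, $m_3=1/2$ and $m_{11}=5/12$, so that
\[
\alpha_*=\frac{11}{16},\qquad b_n=\log\frac{\sqrt3\,\lambda(K)}{\pi\tau_n}.
\]

\section{Power transformations and confidence bands}\label{sec:bands}

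It is natural to ask when $I$ may be replaced by a simpler function. Let $\varphi_\alpha(r)=(r^\alpha-1)/\alpha$, with $\varphi_0=\log$, and define $T_{n,\alpha}$ like $T_n$, with $\varphi_\alpha^2/(2\sigma^2)$ in place of $I$. The two standardizations used in \cite{F20} correspond to
\[
T_{n,1}=\frac{n\tau_n^p(f_{\tau_n,n}-f_{\tau_n})^2}{2\sigma^2f_{\tau_n}},\qquad T_{n,1/2}=\frac{2n\tau_n^p}{\sigma^2}\Big(\sqrt{f_{\tau_n,n}}-\sqrt{f_{\tau_n}}\Big)^2 .
\]

\begin{corollary}\label{powers}
Assume the hypotheses of Theorem \ref{main}.

(i) If $\alpha\ne\alpha_*$ and $L_n^3/(n\tau_n^p)\to\zeta\in[0,\infty]$, then
\[
\PP\Big(\sup_KT_{n,\alpha}\le b_n+y\Big)\to\exp\Big(-\frac{e^{-y}}{\lambda(K)}\int_K\cosh\Big((\alpha-\alpha_*)\,\sigma\sqrt{2\zeta/f(x)}\Big)dx\Big),
\]
the limit being $0$ for $\zeta=\infty$. Consequently, $T_{n,\alpha}$ satisfies \eqref{gumbel} if and only if $n\tau_n^p/\log^3n\to\infty$.

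(ii) $T_{n,\alpha_*}$ satisfies \eqref{gumbel} whenever $n\tau_n^p/\log^2n\to\infty$.
\end{corollary}

For $k=1$ we have $\alpha_*<1$, so (i) applies to the Bickel--Rosenblatt statistic. The power $\alpha_*$ removes the skewness, as the power $2/3$ does for a Poisson count.

\begin{corollary}\label{band}
In addition to the hypotheses of Theorem \ref{main}, let $f$ have a Lipschitz gradient near $K$ and let $n\tau_n^{p+4}\log n\to0$. For $0<q<1$, the intervals
\[
\mathcal B_n(x)=\Big\{a>0:\ \frac{f_{\tau_n,n}(x)}a\in\cU,\quad n\tau_n^p\,a\,I\Big(\frac{f_{\tau_n,n}(x)}a\Big)\le b_n-\log\log\frac1q\Big\}
\]
satisfy $\PP(f(x)\in\mathcal B_n(x)\text{ for all }x\in K)\to q$.
\end{corollary}

On the coverage event, every super level set $\{x\in K:f(x)\ge a\}$ lies between $\{x\in K:\inf\mathcal B_n(x)\ge a\}$ and $\{x\in K:\sup\mathcal B_n(x)\ge a\}$. This gives confidence regions for level set clustering, simultaneously in $a$.

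\section{Concluding remarks}\label{sec:concl}

The pointwise and the uniform limit law for the sample $\tau$-approximation hold under exactly the conditions on $\tau_n$ that pointwise and uniform consistency require, and these conditions do not depend on the order of the depth. Several questions are not answered here. We give no uniform limit law when $n\tau_n^p=O(\log n)$, and no rate of convergence in \eqref{gumbel}. Some smoothness beyond continuity is needed in Theorem \ref{main}, but we do not claim that our modulus is the weakest possible. Local half-space depth is not a U-statistic and is not covered.

\appendix

\section{Proofs}\label{sec:proofs}

We write $\tau=\tau_n$. All suprema below are suprema of jointly Borel functions over Borel sets, and are thus measurable on the completed probability space.

\begin{proof}[Proof of Proposition \ref{rate}]
Let $\phi_2,\dots,\phi_k$ be bounded and radial. By (G2), the function $y\mapsto\int G(y,y_2,\dots,y_k)\prod_i\phi_i(y_i)\,dy_i$ agrees off the origin with an element of $\mathcal L$ of norm at most $C\prod_i\norm{\phi_i}_\infty$. Hence $(\theta,h)\mapsto h-\theta\cJ[e^h]$ is analytic from $\R\times\mathcal L$ to $\mathcal L$. Its derivative in $h$ at $(0,0)$ is the identity, and the implicit function theorem gives (i).

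One iteration of the equation gives
\[
g^{(\theta)}=1+\theta J+\theta^2\big(J^2/2+(k-1)\bar J\big)+O(\theta^3),
\]
where $\bar J(y)=\int G(y,y_2,\dots,y_k)J(y_2)\,dy_2\cdots dy_k$. Therefore
\begin{equation}\label{phiexp}
r(\theta)^k=1+k\sigma^2\theta+\tfrac k2\big(m_3+3(k-1)m_{11}\big)\theta^2+O(\theta^3).
\end{equation}

To prove that $g=g^{(\theta)}$ is a minimizer, let $h=\log g$, and let $\psi\ge0$ satisfy $\Phi(\psi)=\Phi(g)$ and $H(\psi)\le H(g)\le1$. Then $\int_B\psi\le C$. Put $d=\int_B\abs{\psi-g}$. Expanding the multilinear form $\Phi$ gives $0=k\int\cJ[g](\psi-g)+O(d^2)$, so $\abs{\int h(\psi-g)}\le C\abs\theta d^2$. The inequality $a\log(a/b)-a+b\ge(\sqrt a-\sqrt b)^2$ and the Cauchy--Schwarz inequality now yield
\[
H(\psi)-H(g)=\int_Bh(\psi-g)+\int_B\Big(\psi\log\frac\psi g-\psi+g\Big)\ge(c-C\abs\theta)\,d^2\ge0
\]
for small $\theta$. This proves (ii), and the analyticity of $I$ near $1$.

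Finally, $\frac d{d\theta}H(g)=\int h\,\partial_\theta g=\frac\theta k\frac d{d\theta}\Phi(g)$, that is, $I'(r(\theta))=\theta\,r(\theta)^{k-1}$. Inverting \eqref{phiexp} we find
\[
I'(1+s)=\frac s{\sigma^2}-\frac{m_3+3(k-1)(m_{11}-\sigma^4)}{2\sigma^6}\,s^2+O(s^3),
\]
which gives (iii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{point}]
Let $x\in S$ be a Lebesgue point and $w=f(x+\tau\,\cdot)$. Then $w\to f(x)$ in $L^1(B)$. Hence $\PP(X_1\in x+\tau B)\le C\tau^p$, $\Phi(w)\to f(x)^k$, and $\cJ[w]\to f(x)^{k-1}\cJ[1]$ uniformly.

Consider the U-statistic $f_{\tau,n}(x)^k$. The conditional expectation of its kernel given $j$ variables is at most $C\tau^{-jp}$, and it vanishes unless all $j$ lie in $x+\tau B$. So the $j$th term of the Hoeffding decomposition has variance $O((n\tau^p)^{-j})$. If $n\tau^p\to\infty$, then
\[
\sqrt{n\tau^p}\,\big(f_{\tau,n}(x)^k-f_\tau(x)^k\big)=\frac k{\sqrt{n\tau^p}}\sum_{i=1}^n\Big(\cJ[w]\Big(\frac{X_i-x}\tau\Big)-\tau^p\Phi(w)\Big)+o_P(1).
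\]
The normalized summands tend to zero uniformly, and the variance of their sum is
\begin{equation}\label{var}
k^2\Big(\int\cJ[w]^2w-\tau^p\Phi(w)^2\Big)\longrightarrow k^2\sigma^2f(x)^{2k-1}.
\end{equation}
For distinct points the balls $x_i+\tau B$ are eventually disjoint, so the covariances are $O(\tau^p)$. Lindeberg's theorem and the delta method give (i). For (ii), note that $\PP(f_{\tau,n}(x)=0)\ge(1-C\tau^p)^n$.
\end{proof}

The uniform results need some preparation on Poisson processes. Let $W=\overline B_{4R}(0)$, and let $\eta$ be a Poisson process on $W$ with finite diffuse intensity $\mu$. Write $\te=\eta-\mu$, and let $\eta^{(j)}$ be the counting measure of ordered $j$-tuples of distinct points. For bounded $F$ on $W^j$ put
\[
D_j(F)=\sum_{E\subset\{1,\dots,j\}}(-1)^{j-\abs E}\int F\,d\eta^{(\abs E)}(y_E)\,d\mu^{\otimes(j-\abs E)}(y_{E^c}),
\]
so that $D_1(F)=\te(F)$. Suppose that $d\mu=N\nu(y)\,dy$, and let $G_{t,j}$ be the integral of $G_t$ against $\nu^{\otimes(k-j)}$ in its last $k-j$ variables. Binomial inversion gives, for all $\norm t\le3R$ at once,
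\begin{equation}\label{hoeff}
N^{-k}\int G_t\,d\eta^{(k)}=\Phi_t(\nu)+\sum_{j=1}^k\binom kjN^{-j}D_j(G_{t,j}).
\end{equation}

We use the multivariate Berry--Esseen theorem \cite{Be}: if a sum of i.i.d.\ centered vectors $Z_i\in\R^d$ has identity covariance, then its law differs from the standard normal law by at most $C_d\sum_i\EE\norm{Z_i}^3$ on every convex set. Splitting $\eta$ into $m$ i.i.d.\ processes and letting $m\to\infty$, we get, for bounded $\phi:W\to\R^d$ with $\Sigma=\int\phi\phi^\top d\mu$ invertible,
\begin{equation}\label{BE}
\sup_{E\text{ convex}}\abs{\PP(\te(\phi)\in E)-N(0,\Sigma)(E)}\le C_d\int\norm{\Sigma^{-1/2}\phi}^3\,d\mu .
\end{equation}

Say that a class of functions on $W^j$ has \emph{size $M$} if its members are bounded by $M$ and, in $L^2$ of any probability measure, it is covered by $(A'/\epsilon)^{v'}$ balls of radius $\epsilon M$ for $0<\epsilon\le1$. Here $A',v'$ depend only on $G$. By (G3) and Jensen's inequality, integrating some variables of $G_t$ against a fixed weight $\psi$ gives a class of size $C\norm\psi_\infty$. A family indexed by a subset of a ball of radius $\varrho$ in $\R^p$, which contains $0$ and is $\Lambda$-Lipschitz for the supremum norm, has size $C\Lambda\varrho$.

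\begin{lemma}\label{color}
Let $N\ge1$ and $\mu(W)\le CN$. Let $h$ be bounded, $Y=\te(h)$, and
\[
\chi=\sup_{y\in\R}\PP\big(\te'(h)\in[y,y+1]\big),
\]
where $\eta'$ is Poisson with intensity $\mu/(k+1)$. There is a constant $C_1$ such that, for every class $\mathcal F$ of size $M$ on $W^j$, $1\le j\le k$, every $y\in\R$ and $0\le r\le N$,
\begin{equation}\label{tail}
\PP\Big(Y\in[y,y+1],\ \sup_{F\in\mathcal F}\abs{D_j(F)}>C_1M(rN)^{j/2}\Big)\le C\chi e^{-r}.
\end{equation}
Moreover, $\PP(Y\in[y,y+1])\le\chi$, and for bounded $F$ on $W$,
\begin{equation}\label{second}
\EE\big[\te(F)^2;\ Y\in[y,y+1]\big]\le C\chi\int F^2\,d\mu .
\end{equation}
\end{lemma}

Taking $h=0$ and $y=0$ gives \eqref{tail} with no condition on $Y$ and with $\chi=1$.

\begin{proof}
Color the points of $\eta$ independently and uniformly with $k+1$ colors. The color classes $\eta_1,\dots,\eta_{k+1}$ are independent copies of $\eta'$. Put $D^*(F)=\int F\,d\te_1\cdots d\te_j$. Points of different colors are distinct, so expanding the product shows that
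\[
D_j(F)=(k+1)^j\,\EE[D^*(F)\mid\eta].
\]
The variable $Y=\sum_i\te_i(h)$ is a function of $\eta$, while $D^*$ does not involve $\eta_{k+1}$. Apply Jensen's inequality given $\eta$, and then integrate over $\eta_{k+1}$ with the other classes fixed. For $q\ge1$ this gives
\begin{equation}\label{dec}
\EE\Big[\sup_F\abs{D_j(F)}^q;\ Y\in[y,y+1]\Big]\le(k+1)^{jq}\,\chi\ \EE\sup_F\abs{D^*(F)}^q .
\end{equation}
The case of one function and $q=2$ is \eqref{second}. The bound $\PP(Y\in[y,y+1])\le\chi$ follows from the same integration.

By Jensen's inequality, the last moment in \eqref{dec} does not decrease if each $\te_i$ is replaced by the difference of $\eta_i$ and an independent copy. This difference is a Poisson process of doubled intensity, with $n_i$ points say, carrying independent random signs. Given the points, the resulting variable $D^{**}(F)$ is a Rademacher chaos of order $j$. Its $L^q$ norm is at most $q^{j/2}$ times its $L^2$ norm for $q\ge2$ (Bonami's inequality; see \cite[Chapter 3]{dlPG}). That is,
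\[
\norm{D^{**}(F)}_q\le q^{j/2}(n_1\cdots n_j)^{1/2}\norm F_{L^2(\hat\mu)},
\]
where $\hat\mu$ is the product of the $j$ empirical distributions. Chaining along nets of radii $2^{-l}M$ in $L^2(\hat\mu)$ gives, still conditionally,
\[
\Big\lVert\sup_F\abs{D^{**}(F)}\Big\rVert_q\le CMq^{j/2}(n_1\cdots n_j)^{1/2}\sum_{l\ge0}2^{-l}(A'2^l)^{v'/q}.
\]
The series is bounded for $q\ge q_0=\max(2,2v')$. The $n_i$ are independent Poisson variables with $\norm{n_i}_{q/2}\le C(N+q)$. Hence the right side of \eqref{dec} is at most $\chi\,(CM(qN)^{j/2})^q$ for $q_0\le q\le N$. Markov's inequality with $q=r$ proves \eqref{tail} for $r\ge q_0$. For $r<q_0$ it follows from $\PP(Y\in[y,y+1])\le\chi$.
\end{proof}

We pass between the sample and Poisson processes as follows. For a finite set $\Pi$, let $\mathcal C_\Pi(x)$ be the sum of $G((z_1-x)/\tau,\dots,(z_k-x)/\tau)$ over ordered $k$-tuples of distinct points of $\Pi$. It increases with $\Pi$. For $\mathcal X_n=\{X_1,\dots,X_n\}$ and $(n)_k=n!/(n-k)!$,
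\[
\Big(\frac{f_{\tau,n}(x)}{f_\tau(x)}\Big)^k=\frac{\mathcal C_{\mathcal X_n}(x)}{(n)_k\,LGD(x,\tau)}.
\]
Stopping the sequence $X_1,X_2,\dots$ at Poisson times gives Poisson processes $\Pi_-\subset\Pi_+$ with intensities $(1-\delta)nf$ and $(1+\delta)nf$, where $0<\delta<1$, such that
\begin{equation}\label{sandwich}
\PP(\Pi_-\subset\mathcal X_n\subset\Pi_+)\ge1-2e^{-cn\delta^2}.
\end{equation}

If $\Pi$ has intensity $n'f$, the map $x\mapsto t=(x-x_0)/\tau$ turns it into a Poisson process $\eta$ with intensity $Nw$, where $N=n'\tau^pf(x_0)$ and $w=f(x_0+\tau\,\cdot)/f(x_0)$. The ratio $\mathcal C_\Pi(x)/\EE\,\mathcal C_\Pi(x)$ becomes
\begin{equation}\label{local}
\rho(t)=\frac1{N^k\Phi_t(w)}\int G_t\,d\eta^{(k)},\qquad\norm t\le3R .
\end{equation}
We call this the \emph{local model at $x_0$}. If $1/2\le w\le2$ on $W$ and $N\ge1$, then \eqref{hoeff} and Lemma \ref{color} give
\begin{equation}\label{crude}
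\PP\Big(\sup_{\norm t\le3R}\abs{\rho(t)-1}>C\sqrt{r/N}\Big)\le Ce^{-r},\qquad0\le r\le N .
\end{equation}
Note also that, for $m>0$, the identity $\log n=\log(n\tau^p)+p\log(1/\tau)$ implies
\begin{equation}\label{logs}
n\tau^p/\log^mn\to\infty\iff n\tau^p/\log^m(1/\tau)\to\infty .
\end{equation}

\begin{proof}[Proof of Proposition \ref{consist}]
By continuity, $f_\tau\to f$ uniformly on $K$. Suppose that $n\tau^p/\log n\to\infty$. Use \eqref{sandwich} with $\delta=C\sqrt{\log n/n}$ and $C$ large. Cover $K$ by $O(n)$ balls of radius $\tau$ centered in $K$, and apply \eqref{crude} with $r=3\log n$ to $\Pi_\pm$ on each ball. Outside an event of probability $O(n^{-2})$, we get $\sup_K\abs{f_{\tau,n}/f_\tau-1}\le C\sqrt{\log n/(n\tau^p)}$. The Borel--Cantelli lemma concludes this part.

Otherwise, by \eqref{logs}, $n\tau^p\le C\log(1/\tau)$ along a subsequence. By Theorem \ref{point}(ii) we may assume that $n\tau^p\to\infty$. Fix a small $\delta>0$ and, for $x\in K$, consider the event
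\[
E_x=\{\mathcal C_\Pi(x)\le(1-\delta/2)^k(n)_k\,LGD(x,\tau)\}.
\]
Let $P_\pm$ be the laws of $\Pi_\pm$ restricted to $x+\tau B$. By \eqref{crude}, $P_-(E_x)\to1$ uniformly in $x$. By the Cauchy--Schwarz inequality,
\[
P_-(E_x)^2\le P_+(E_x)\int\Big(\frac{dP_-}{dP_+}\Big)^2dP_+\le P_+(E_x)\,e^{C\delta^2n\tau^p}.
\]
So $P_+(E_x)\ge\tau^{p/2}/2$ along the subsequence if $\delta$ is small enough. There are $c\tau^{-p}$ points of $K$ with disjoint balls $x+\tau B$. By independence, one of the corresponding events occurs for $\Pi_+$ with probability tending to one. By \eqref{sandwich}, $\inf_Kf_{\tau,n}/f_\tau\le1-\delta/2$ with probability tending to one along the subsequence.
\end{proof}

The next lemma is the core of the argument. In the local model \eqref{local}, let $r_-<1<r_+$ be the solutions in $\cU$ of $NI(r)=z$. For $Q\subset\overline B_{3R}(0)$ define
\[
A_+(Q)=\Big\{\sup_Q\rho>r_+^k\Big\},\qquad A_-(Q)=\Big\{\inf_Q\rho<r_-^k\Big\}.
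\]

\begin{lemma}\label{cell}
Consider a sequence of local models with $\abs{w-1}\le\omega$ on $W$, and numbers $u,z$, such that
\[
u\to\infty,\qquad z\sim u^2/2,\qquad N/u^2\to\infty,\qquad u^2\omega\to0 .
\]
(i) For fixed $\ell\ge1$ and either sign,
\[
\PP\big(A_\pm([0,\ell/u]^p)\big)\sim\frac{e^{-z}}{u\sqrt{2\pi}}\Big(1+\ell\sqrt{\frac\kappa{2\pi}}\Big)^p .
\]
(ii) Let $Q_i=(i+[0,1]^p)/u$ for $i\in\mathbb Z^p$. There are $c,C$, depending only on $G$, such that eventually, for all $Q_i\subset\overline B_{3R}(0)$,
\[
\PP\big(A_\pm(Q_0)\cap A_\pm(Q_i)\big)\le\frac Cu\,e^{-z-c\norm i^2},\qquad
\PP\big(A_\pm(Q_0)\cap A_\mp(Q_i)\big)\le\frac Cu\,e^{-z-cu^2}.
\]
\end{lemma}

\begin{proof}
Fix the sign of the first event and write $A(Q)$ for the events of that sign.

\emph{Step 1: change of measure.} Choose $\theta$ such that $r(\theta)$ is the corresponding threshold, and put $h=h^{(\theta)}$, $g=e^h$. By Proposition \ref{rate}, $NH(g)=z$, $\theta\to0$ and $N\sigma^2\theta^2\sim u^2$. For both signs,
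\[
A(Q)=\Big\{\sup_QV>0\Big\},\qquad\text{where}\quad V(t)=\frac{N\theta}k\big(\rho(t)-\Phi(g)\big).
\]
Under $\PP_\theta$, let $\eta$ be Poisson with intensity $Nwg$. From now on $\te$, $D_j$ and $G_{t,j}$ refer to this intensity. With $Y=\te(h)$,
\[
\log\frac{d\PP_\theta}{d\PP}=\eta(h)-N\int(g-1)w=Y+N\int(hg-g+1)w=Y+z+O(z\omega).
\]
Hence, uniformly over events $E$,
\begin{equation}\label{tilt}
\PP(E)=e^{-z+o(1)}\,\EE_\theta[e^{-Y};E].
\end{equation}
The variance of $Y$ is asymptotic to $u^2$ and $\norm h_\infty\le C\abs\theta$. So \eqref{BE} shows that $\chi\le C/u$ in Lemma \ref{color}.

\emph{Step 2: the drift.} Let
\[
\Delta(t)=\EE_\theta V(t)=\frac{N\theta}k\Big(\frac{\Phi_t(wg)}{\Phi_t(w)}-\Phi(g)\Big).
\]
The difference $\Phi_t(wg)-\Phi_t(w)\Phi_t(g)$ is the covariance of $w^{\otimes k}$ and $g^{\otimes k}$ under the density $G_t$, so it is $O(\omega\abs\theta)$. Next, $\Phi_t(g)=\Phi(g_{-t})$ and $\norm{g_{-t}-g}_\infty\le C\abs\theta\norm t$. Expanding $\Phi$ at $g$ and using $h=\theta\cJ[g]$, we obtain
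\[
\frac\theta k\big(\Phi_t(g)-\Phi(g)\big)=\int h\,(g_{-t}-g)+O(\abs\theta^3\norm t^2).
\]
Since $h$ and $g-1$ are even and compactly supported, the integral equals $-\frac12\int(h_t-h)(g_t-g)$. Proposition \ref{rate}(i) now gives, uniformly for $\norm t\le3R$,
\[
\Delta(t)=-N\sigma^2\theta^2\,\Gamma(t)+O(\abs\theta u^2\norm t^2)+O(u^2\omega),\qquad\Gamma(t)=\frac{\norm{J_t-J}_2^2}{2\sigma^2}.
\]
As $J$ is Lipschitz with compact support,
\begin{equation}\label{H1}
\norm{J_t-J+\inp{\nabla J}t}_2=o(\norm t).
\end{equation}
As $J$ is radial, $\int\nabla J\nabla J^\top=\kappa\sigma^2\,\mathrm{Id}$. Thus $\Gamma(t)\sim\kappa\norm t^2/2$ at the origin. Moreover, $\Gamma$ is continuous and positive for $t\ne0$, and $\Gamma\le1$ because $J\ge0$. Therefore
\begin{equation}\label{drift}
-(1+o(1))u^2\le\Delta(t)\le-cu^2\norm t^2+o(1),\qquad\Delta(s/u)\to-\kappa\norm s^2/2,
\end{equation}
uniformly for $\norm t\le3R$ and for bounded $s\in\R^p$, respectively.

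\emph{Step 3: the fluctuations.} Let $1\le a\le3Ru$. As $t$ ranges over $\norm t\le a/u$, consider the following classes.
\begin{center}
\begin{tabular}{l|cccc}
class & $G_{t,j}$ $(1\le j\le k)$ & $\cJ_t[wg]-\cJ_t[g]$ & $\cJ_t[g]-\cJ_t[g_t]$ & $h_t-h$\\ \hline
size & $C$ & $C\omega$ & $C\abs\theta a/u$ & $C\abs\theta a/u$
\end{tabular}
\end{center}
Only the third needs comment. Its members are the integrals of $G_t$ against $\psi^t=g^{\otimes(k-1)}-g_t^{\otimes(k-1)}$. Here $\norm{\psi^t}_\infty\le C\abs\theta a/u$ and $\norm{\psi^t-\psi^{t'}}_\infty\le C\abs\theta\norm{t-t'}$. Two members thus differ by at most
\[
C\abs\theta\,\frac au\int\abs{G_t-G_{t'}}\,dy_2\cdots dy_k+C\abs\theta\norm{t-t'},
\]
and it suffices to intersect a cover from (G3) with a cover of the parameter ball.

Let $\Xi$ be the least $r\ge0$ such that $\sup\abs{D_j(F)}\le C_1M(rN)^{j/2}$ for each of these classes, with its own $j$ and size $M$. By Lemma \ref{color}, for $0\le r\le N$ and $y\in\R$,
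\begin{equation}\label{Xi}
u\,\PP_\theta(Y\in[y,y+1],\ \Xi>r)\le Ce^{-r},\qquad\PP_\theta(\Xi>r)\le Ce^{-r}.
\end{equation}

Apply \eqref{hoeff} with $\nu=wg$. On $\{\Xi\le N\}$, the terms with $j\ge2$ contribute at most $C\abs\theta N\sum_{j=2}^k(\Xi/N)^{j/2}\le C\abs\theta\,\Xi$ to $V(t)$. The term $j=1$ contributes $\theta\,\te(\cJ_t[wg])/\Phi_t(w)$. Replacing $\Phi_t(w)$ by $1$ and then $wg$ by $g$ changes it by at most $Cu\omega\sqrt\Xi$. Replacing $g$ by $g_t$ changes it by at most $C\abs\theta a\sqrt\Xi$. Finally, $\theta\cJ_t[g_t]=h_t$ except at the point $t$. Since $\eta$ has no multiple points, this exception costs at most $C\abs\theta$. We conclude that, on $\{\Xi\le N\}$ and for all $\norm t\le a/u$,
\begin{equation}\label{fluct}
\begin{gathered}
\abs{V(t)-\Delta(t)-Y-\te(h_t-h)}\le\epsilon\,(1+a\sqrt\Xi+\Xi),\\
\abs{\te(h_t-h)}\le Ca\sqrt\Xi,
\end{gathered}
\end{equation}
where $\epsilon=C(\abs\theta+u\omega)\to0$. Both \eqref{Xi} and \eqref{fluct} remain true if $\Xi$ is the maximum of the variables belonging to two radii $a$.

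\emph{Step 4: uniform integrability.} Let $Q=[0,\ell/u]^p$, and let $a=\ell\sqrt p$ be one of the radii used in $\Xi$. By \eqref{drift} and \eqref{fluct},
\begin{equation}\label{Ylow}
Y\ge-\Xi/2-C_\ell\qquad\text{on }A(Q)\cap\{\Xi\le N\}.
\end{equation}
Split the ranges of $Y$ and $\Xi$ into unit intervals. Then $\chi\le C/u$, \eqref{Xi} and \eqref{Ylow} give, for $y\in\R$ and $r\ge0$,
\begin{equation}\label{UI}
u\,\EE_\theta[e^{-Y};Y\ge y]\le Ce^{-y},\qquad u\,\EE_\theta[e^{-Y};A(Q),\ r<\Xi\le N]\le C_\ell\,e^{-r/2}.
\end{equation}
Also $\EE_\theta e^{-2Y}=\exp\big(N\int(e^{-2h}-1+2h)wg\big)\le e^{Cu^2}$. Since $N/u^2\to\infty$, the Cauchy--Schwarz inequality shows that eventually
\begin{equation}\label{far}
u\,\EE_\theta[e^{-Y};\Xi>N]\le e^{-N/4}.
\end{equation}

\emph{Step 5: proof of (i).} Put $\xi=-\theta\,\te(\nabla J)/(u\sqrt\kappa)$. The covariance matrix of $(Y/u,\xi)$ tends to the identity, because $\int J\nabla J=0$. For this vector the right side of \eqref{BE} is $O(N\abs\theta^3/u^3)=O(\abs\theta/u)=o(1/u)$. So, for each $y_0>0$,
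\begin{equation}\label{llt}
u\,\PP_\theta\big((Y,\xi)\in\cdot\,\big)\longrightarrow\frac{dy}{\sqrt{2\pi}}\otimes N(0,\mathrm{Id})\qquad\text{weakly on }[-y_0,y_0]\times\R^p .
\end{equation}

For $s\in[0,\ell]^p$ we have $\te(h_{s/u}-h)=\sqrt\kappa\inp\xi s+\te(F^s)$, where
\[
F^s=h_{s/u}-h+\theta\inp{\nabla J}s/u .
\]
By \eqref{H1} and Proposition \ref{rate}(i), $N\norm{F^s}_2^2\to0$ for each $s$. Moreover, $\norm{F^s-F^{s'}}_\infty\le C\abs\theta\norm{s-s'}/u$. Take a $\delta$-net of $[0,\ell]^p$. Apply \eqref{second} at each net point $s'$, and \eqref{tail} to the class $\{F^s-F^{s'}:\norm{s-s'}\le\delta\}$, which has size $C\abs\theta\delta/u$. For every $\gamma>0$ this gives
\[
\limsup\ u\,\PP_\theta\Big(\abs Y\le y_0,\ \sup_s\abs{\te(F^s)}>\gamma\Big)\le C_{\ell,y_0}\,\delta^{-p}e^{-c\gamma^2/\delta^2}.
\]
Letting $\delta\to0$ shows that the left side is zero. Together with \eqref{drift}, \eqref{Xi} and \eqref{fluct}, this yields, for every $\gamma>0$,
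\begin{equation}\label{approx}
u\,\PP_\theta\Big(\abs Y\le y_0,\ \Big\lvert\sup_QV-Y-\mathcal M(\xi)\Big\rvert>\gamma\Big)\to0,
\end{equation}
where $\mathcal M(\xi)=\max_{s\in[0,\ell]^p}\big(\sqrt\kappa\inp\xi s-\kappa\norm s^2/2\big)$.

By \eqref{Ylow}--\eqref{far}, the part of $u\,\EE_\theta[e^{-Y};A(Q)]$ on which $\abs Y>y_0$ is at most $C_\ell e^{-y_0}+o(1)$. On the rest we use \eqref{llt} and \eqref{approx}; the function $\mathcal M$ is continuous and the limit measure does not charge $\{y+\mathcal M(\xi)=0\}$. Letting $y_0\to\infty$, we get
\[
u\,\EE_\theta[e^{-Y};A(Q)]\longrightarrow\frac1{\sqrt{2\pi}}\,\EE\int_{-\mathcal M(\xi_0)}^\infty e^{-y}\,dy=\frac{\EE e^{\mathcal M(\xi_0)}}{\sqrt{2\pi}},\qquad\xi_0\sim N(0,\mathrm{Id}).
\]
The last expectation factorizes over the coordinates. In one dimension, the ranges $\xi_0<0$, $0\le\xi_0\le\ell\sqrt\kappa$ and $\xi_0>\ell\sqrt\kappa$ contribute $1/2$, $\ell\sqrt{\kappa/(2\pi)}$ and $1/2$. With \eqref{tilt}, this proves (i).

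\emph{Step 6: proof of (ii).} For $\norm i\le2\sqrt p$ the first bound follows from (i). Otherwise $\norm i/2\le u\norm t\le2\norm i$ on $Q_i$. Define $\Xi$ with the radii $\sqrt p$ and $\min(2\norm i,3Ru)$. Let $c_1$ be a small constant, and note that $c_1\norm i^2\le N$ eventually. On $A(Q_i)\cap\{\Xi\le c_1\norm i^2\}$, \eqref{drift} and \eqref{fluct} force $Y\ge c\norm i^2-1$. Hence $A(Q_0)\cap A(Q_i)$ is contained in
\[
\{Y\ge c\norm i^2-1\}\ \cup\ \big(A(Q_0)\cap\{c_1\norm i^2<\Xi\le N\}\big)\ \cup\ \{\Xi>N\}.
\]
The first bound now follows from \eqref{tilt}, \eqref{UI} and \eqref{far}.

For the second bound, use the radii $\sqrt p$ and $3Ru$. The opposite threshold is $r(\theta')$ with $\theta'\sim-\theta$. By \eqref{phiexp}, crossing it at $t$ means that $V(t)<-(2+o(1))u^2$. On $A(Q_0)\cap\{\Xi\le c_1u^2\}$, however, \eqref{drift}, \eqref{fluct} and \eqref{Ylow} give $V(t)\ge-3u^2/2$ for all $\norm t\le3R$, if $c_1$ is small. So the intersection is contained in $A(Q_0)\cap\{\Xi>c_1u^2\}$, and we conclude as before.
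\end{proof}

\begin{proof}[Proof of Theorems \ref{main} and \ref{general}]
By \eqref{logs}, the hypotheses of Theorem \ref{main} imply (A1)--(A3) with $K_n=K$. It is therefore enough to prove Theorem \ref{general}. Write $L=L_n$ and $u=\sqrt{2L}$.

Call Borel functions $r_\pm:K_n\to\cU$ \emph{admissible} if $r_-<1<r_+$ and, uniformly on $K_n$,
\[
n\tau^pf(x)\,I(r_\pm(x))=b_n+y_\pm(x)+o(1).
\]
By (A3), $f_\tau=f\,(1+o(1/L))$ on $K_n$, so $f$ may be replaced by $f_\tau$ in this definition. For admissible thresholds, $\abs{r_\pm-1}$ and $\abs{I'(r_\pm)}$ are of order $\sqrt{L/(n\tau^pf)}$. It follows that
\begin{equation}\label{perturb}
\text{admissibility is preserved by perturbations of order }o\big((n\tau^pf(x)L)^{-1/2}\big).
\end{equation}
We shall prove that, for all admissible thresholds,
\begin{equation}\label{thresh}
\PP\big(r_-\le f_{\tau,n}/f_\tau\le r_+\text{ on }K_n\big)=\exp(-\gamma_n^+-\gamma_n^-)+o(1),
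\end{equation}
together with the one-sided versions. This suffices. Indeed, large constant $y_\pm$ show that $f_{\tau,n}/f_\tau$ stays in $\cU$ on $K_n$ with probability tending to one. On that event, the constraints of the theorem are those of \eqref{thresh} for the solutions of $n\tau^pf_\tau I(r_\pm)=b_n+y_\pm$.

\emph{Step 1: Poisson samples.} Let $\Pi$ be Poisson with intensity $n'f$, where $n'=n(1+o(1/L))$. We prove \eqref{thresh} with $(\mathcal C_\Pi/\EE\,\mathcal C_\Pi)^{1/k}$ in place of $f_{\tau,n}/f_\tau$.

Consider a cube $x_0+[0,\ell\tau/u]^p\subset K_n$ and the local model at $x_0$. By (A3) we may take $\omega=o(1/L)$, and on the cube $NI(r_\pm(x))=b_n+y_\pm(x_0)+o(1)$. By monotonicity in the threshold, Lemma \ref{cell}(i) and \eqref{bn}, the probability that $r_\pm$ is crossed in this cube is
\begin{equation}\label{cube}
(1+o(1))\ \tfrac12\,e^{-L}u^{-p}\,e^{-y_\pm(x_0)}\big(\ell+\sqrt{2\pi/\kappa}\big)^p .
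\end{equation}
This is uniform in $x_0$, since the lemma holds along arbitrary sequences. In the same way, if a cube of side $\tau/u$ merely meets $K_n$, a crossing in its intersection with $K_n$ has probability at most $Ce^{-L}u^{-p}$.

Call the cubes of the grid of mesh $\tau/u$ \emph{cells}. The volume of $K_n$ is that of $e^Lu^p$ cells. Fix an integer $m$, and group the cells into cubes with $m^2+m$ cells per side. In each such cube contained in $K_n$, keep the lower corner cube with $m^2$ cells per side, and call it a \emph{block}. By (A1), at most $(p/m+o(1))e^Lu^p$ cells meet $K_n$ without belonging to a block. A crossing in one of them has probability at most $C/m+o(1)$, with $C$ independent of $m$.

For each pair $\iota$ consisting of a block and a sign, let $E_\iota$ be the corresponding crossing event. By \eqref{cube} and a Riemann sum,
\[
\sum_\iota\PP(E_\iota)=(\gamma_n^++\gamma_n^-)\Big(\frac{m^2+\sqrt{2\pi/\kappa}}{m^2+m}\Big)^p+o(1).
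\]
Write $\iota\sim\iota'$ if the two blocks are within distance $2R\tau$. Each $E_\iota$ is independent of the family $\{E_{\iota'}:\iota'\not\sim\iota\}$. In this situation Theorem 1 of Arratia, Goldstein and Gordon \cite{AGG} states that
\[
\Big\lvert\PP(\text{no }E_\iota\text{ occurs})-e^{-\sum_\iota\PP(E_\iota)}\Big\rvert\le\sum_{\iota\sim\iota'}\PP(E_\iota)\PP(E_{\iota'})+\sum_{\iota\sim\iota',\ \iota\ne\iota'}\PP(E_\iota\cap E_{\iota'}).
\]
Each index has $O(u^p)$ neighbors, so the first sum on the right is $O(e^{-L})$ for fixed $m$. In the second sum, split the blocks into cells and apply Lemma \ref{cell}(ii) with $z=b_n-C$. Cells of different blocks have grid indices at distance at least $m$. The second sum is therefore at most
\[
C\sum_{i\in\mathbb Z^p,\ \norm i\ge m}e^{-c\norm i^2}+Cu^pe^{-cu^2},
\]
with $c,C$ independent of $m$. Letting $n\to\infty$ and then $m\to\infty$ completes this step. The one-sided versions are obtained by using only one sign.

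\emph{Step 2: fixed sample size.} By (A2) there is $\delta=\delta_n$ with
\[
n\delta^2\to\infty\qquad\text{and}\qquad\delta^2L\,n\tau^p\sup_{K_n}f\to0 .
\]
Then also $\delta L\to0$. For a finite set $\Pi$, let $E^+(\Pi)$ be the event that $\mathcal C_\Pi(x)>(n)_kLGD(x,\tau)\,r_+(x)^k$ for some $x\in K_n$. Define $E^-(\Pi)$ with $r_-$ and the opposite inequality. For the processes $\Pi_\pm$ of \eqref{sandwich}, these are the crossing events of Step 1 with thresholds $r_\pm(1+O(\delta))$, which are admissible by \eqref{perturb}. The one-sided results give $\PP(E^+(\Pi_+))-\PP(E^+(\Pi_-))\to0$, and likewise for $E^-$. Both events are monotone in $\Pi$. By \eqref{sandwich}, $E^+(\mathcal X_n)$ and $E^-(\mathcal X_n)$ thus differ from $E^+(\Pi_+)$ and $E^-(\Pi_+)$ by events of vanishing probability. This proves \eqref{thresh} and its one-sided versions.
\end{proof}

\begin{proof}[Proof of Proposition \ref{inst}]
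The case $k=1$ is immediate from the Lipschitz property. For the depths, $Z$ has nonempty interior and is invariant under permutations and orthogonal maps. It is semialgebraic, so its translates form a VC class \cite{SY}. Indicators of a VC class satisfy the covering bound (G3) \cite[Theorem 2.6.4]{vdVW}. It remains to check that $Z$ is bounded and that the inequality in (G2) holds.

For the $\beta$-skeleton put $b=2-2/\beta\in[0,2)$. Expanding the squares gives
\[
Z=\big\{\norm{y_1-y_2}\le1,\ \ 2\inp{y_1}{y_2}\le b\min(\norm{y_1}^2,\norm{y_2}^2)\big\}.
\]
On $Z$ we have $1\ge\norm{y_1-y_2}^2\ge(\norm{y_1}^2+\norm{y_2}^2)/\beta$, so $R=\sqrt\beta$ will do. The section of $Z$ at $y_1=re$, $r>0$, is the intersection of the sets
\[
\overline B_1(re),\qquad\{y:\inp ye\le br/2\},\qquad\{y:\norm{y-re/b}\ge r/b\},
\]
the third being omitted when $b=0$. When $r$ is replaced by $r'$, with $r,r'\le2R$, each set changes within $B$ by a set of measure at most $C\abs{r-r'}$. For $r>R$ the section is empty. This proves (G2).

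For simplicial depth we may take $R=1$. Whether the origin lies in the convex hull of $re,y_2,\dots,y_k$ does not depend on $r>0$. Only the constraints $\norm{y_i-re}\le1$ vary with $r$, and (G2) follows in the same way.
\end{proof}

\begin{proof}[Proof of Corollary \ref{powers}]
Put $N(x)=n\tau^pf_\tau(x)$ and $L=L_n$. Since $\varphi_\alpha$ is increasing, $\{\sup_KT_{n,\alpha}\le b_n+y\}$ is the event in \eqref{thresh} for the solutions of $N(x)\varphi_\alpha(r_\pm)^2=2\sigma^2(b_n+y)$. These satisfy $r_\pm-1\sim\pm\sigma\sqrt{2L/N(x)}$. By Proposition \ref{rate}(iii),
\[
I(1+s)-\frac{\varphi_\alpha(1+s)^2}{2\sigma^2}=\frac{(\alpha_*-\alpha)s^3}{2\sigma^2}+O(s^4).
\]
Hence, uniformly on $K$,
\[
N(x)I(r_\pm(x))=b_n+y\pm(1+o(1))(\alpha_*-\alpha)\,\sigma\sqrt{\frac{2L^3}{N(x)}}+O\Big(\frac{L^2}{N(x)}\Big).
\]
The last term is $o(\sqrt{L^3/N(x)})$. For $\zeta<\infty$ the thresholds are admissible with $y_\pm=y\pm(\alpha_*-\alpha)\sigma\sqrt{2\zeta/f}$ on $K$, and \eqref{thresh} gives the limit in (i). For $\zeta=\infty$ and any $y'$, one of the two thresholds eventually satisfies $N(x)I(r_\pm(x))\le b_n+y'$ on $K$. The one-sided version of \eqref{thresh} then bounds the probability by $\exp(-e^{-y'}/2)+o(1)$, and we let $y'\to-\infty$. The equivalence in (i) follows by passing to subsequences and using \eqref{logs}. For $\alpha=\alpha_*$ the only correction is $O(L^2/N(x))$, which proves (ii).
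\end{proof}

\begin{proof}[Proof of Corollary \ref{band}]
The set $\mathcal B_n(x)$ is an interval because $a\mapsto aI(d/a)$ is convex where $d/a\in\cU$. Let $r_\pm$ solve $n\tau^pfI(r_\pm)=b_n-\log\log(1/q)$. Coverage means that $r_-f/f_\tau\le f_{\tau,n}/f_\tau\le r_+f/f_\tau$ on $K$. By Remark \ref{bias}, $f/f_\tau=1+O(\tau^2)$, and by assumption $\tau^2=o((n\tau^pL_n)^{-1/2})$. Now apply \eqref{perturb} and \eqref{thresh}.
\end{proof}

\section{Necessity of a smoothness condition in Theorem \ref{main}}\label{sec:nec}

Let $p=1$ and $K=[0,1]$, and consider the local depth of Subsection \ref{sec:instances}. We construct a density that is continuous and positive near $K$, and a sequence $\tau_n\to0$ with $n\tau_n/\log n\to\infty$, such that $\sup_KT_n-b_n\to\infty$ in probability.

For positive $w$ on $[-1,1]$ let $\mathcal V(w)=\Phi(w)^{-3/2}\int\cJ[w]^2w$. This is unchanged when $w$ is multiplied by a constant. For $w=1+\epsilon\operatorname{sign}$ with $0<\epsilon<1$, we have $\Phi(w)=1-\epsilon^2$ and $\int\cJ[w]^2w=\sigma^2(1-\epsilon^2)$. Thus
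\[
\mathcal V(w)=\sigma^2(1-\epsilon^2)^{-1/2}>\sigma^2 .
\]
By approximation, for each $j\ge1$ there is a continuous odd function $\psi_j$ of period $4$, with $\abs{\psi_j}\le2^{-j}$, such that $\mathcal V(1+\psi_j)=\sigma^2(1+\delta_j)$ for some $\delta_j>0$.

Let $t_j\le2^{-j-3}$ be powers of $2$, to be chosen below. Set $f(x)=(1+\psi_j(x/t_j))/3$ on $[2^{-j},2^{1-j}]$, $f=1/3$ on the rest of $[-1,2]$, and $f=0$ elsewhere. This is a density, and it is continuous and positive on $(-1,2)$.

Fix $j$ and $\tau=t_j$. Let $x_1,\dots,x_m$ be the multiples of $4\tau$ in $(2^{-j},2^{1-j})$, so that $m=2^{-j-2}/\tau-1$. Keep $\tau$ fixed and let $n\to\infty$. The central limit theorem for U-statistics, the variance formula on the left of \eqref{var}, and Proposition \ref{rate}(iii) show that the variables $T_n(x_i)$ converge jointly to $Z_i^2/(2\sigma^2)$. Here $(Z_i)$ is centered Gaussian with
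\[
\operatorname{Cov}(Z_i,Z_l)=\sigma^2(1+\delta_j)\mathbf I(i=l)-\tau f_\tau(x_1).
\]
Adding one independent $N(0,\tau f_\tau(x_1))$ variable to all the $Z_i$ makes them i.i.d.\ $N(0,\sigma^2(1+\delta_j))$. Hence, as $t_j\to0$ with $j$ fixed,
\[
\max_i\frac{Z_i^2}{2\sigma^2}=(1+\delta_j+o_P(1))\log(1/t_j).
\]
Choose $t_j$ so small that this maximum exceeds $\log(1/t_j)+j$ with probability greater than $1-1/j$. This determines $f$.

Now choose $n_1<n_2<\cdots$ such that, for $n\ge n_j$ and $\tau=t_j$, we have $nt_j\ge j\log n$ and $\PP(\sup_KT_n>\log(1/t_j)+j)>1-1/j$. Put $\tau_n=t_j$ for $n_j\le n<n_{j+1}$. Since $b_n<\log(1/\tau_n)$, this sequence has the required properties.

\begin{thebibliography}{99}\small

\bibitem{AR} C. Agostinelli and M. Romanazzi. Local depth. \emph{J. Statist. Plann. Inference} 141 (2011), 817--830.

\bibitem{ACH} C. W. Anderson, S. G. Coles and J. H\"usler. Maxima of Poisson-like variables and related triangular arrays. \emph{Ann. Appl. Probab.} 7 (1997), 953--971.

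\bibitem{AGG} R. Arratia, L. Goldstein and L. Gordon. Two moments suffice for Poisson approximations: the Chen--Stein method. \emph{Ann. Probab.} 17 (1989), 9--25.

\bibitem{Be} V. Bentkus. On the dependence of the Berry--Esseen bound on dimension. \emph{J. Statist. Plann. Inference} 113 (2003), 385--402.

\bibitem{BR} P. J. Bickel and M. Rosenblatt. On some global measures of the deviations of density function estimates. \emph{Ann. Statist.} 1 (1973), 1071--1095.

\bibitem{CY} M. D. Cattaneo and R. R. Yu. Strong approximations for empirical processes indexed by Lipschitz functions. arXiv:2406.04191 (2024).

\bibitem{Chan} H. P. Chan. Maxima of moving sums in a Poisson random field. \emph{Adv. Appl. Probab.} 41 (2009), 647--663.

\bibitem{CL} H. P. Chan and T. L. Lai. Maxima of asymptotically Gaussian random fields and moderate deviation approximations to boundary crossing probabilities of sums of random variables with multidimensional indices. \emph{Ann. Probab.} 34 (2006), 80--121.

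\bibitem{CCK} V. Chernozhukov, D. Chetverikov and K. Kato. Gaussian approximation of suprema of empirical processes. \emph{Ann. Statist.} 42 (2014), 1564--1597.

\bibitem{dlPG} V. H. de la Pe\~na and E. Gin\'e. \emph{Decoupling: From Dependence to Independence}. Springer, 1999.

\bibitem{F20} G. Francisci, C. Agostinelli, A. Nieto-Reyes and A. N. Vidyashankar. Analytical and statistical properties of local depth functions motivated by clustering applications. arXiv:2008.11957, version of August 2020.

\bibitem{F23} G. Francisci, C. Agostinelli, A. Nieto-Reyes and A. N. Vidyashankar. Analytical and statistical properties of local depth functions motivated by clustering applications. \emph{Electron. J. Stat.} 17 (2023), doi:10.1214/23-EJS2110.

\bibitem{GG} E. Gin\'e and A. Guillou. Rates of strong uniform consistency for multivariate kernel density estimators. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 38 (2002), 907--921.

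\bibitem{NSY} Y. Nardi, D. O. Siegmund and B. Yakir. The distribution of maxima of approximately Gaussian random fields. \emph{Ann. Statist.} 36 (2008), 1375--1403.

\bibitem{Pi} J. Pickands III. Upcrossing probabilities for stationary Gaussian processes. \emph{Trans. Amer. Math. Soc.} 145 (1969), 51--73.

\bibitem{RS} D. Rabinowitz and D. Siegmund. The approximate distribution of the maximum of a smoothed Poisson random field. \emph{Statist. Sinica} 7 (1997), 167--180.

\bibitem{Rio} E. Rio. Local invariance principles and their application to density estimation. \emph{Probab. Theory Related Fields} 98 (1994), 21--45.

\bibitem{SY} G. Stengle and J. E. Yukich. Some new Vapnik--Chervonenkis classes. \emph{Ann. Statist.} 17 (1989), 1441--1446.

\bibitem{vdVW} A. W. van der Vaart and J. A. Wellner. \emph{Weak Convergence and Empirical Processes}. Springer, 1996.

\end{thebibliography}

\end{document}
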